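\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Uniqueness and non-degeneracy without shooting]{Uniqueness and non-degeneracy of ground states: a proof without shooting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Lewin and Rota Nodari on the uniqueness and non-degeneracy of the positive radial solution to $\Delta u+g(u)=0$ in $\R^d$, $d\geq2$. It needs neither the shooting method nor a Pohozaev identity. The main step is to show, by the maximum principle, that for each $c>0$ the number $\max_r r^cu(r)$ determines both the solution $u$ and the point where the maximum is reached. The argument covers the double-power nonlinearity and also gives Kwong's theorem for a single power.
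\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about the positive radial solutions, vanishing at infinity, of the equation
\begin{equation}\label{eq:main}
\boxed{\Delta u+g(u)=0\quad\text{in }\R^d,\qquad d\geq2.}
\end{equation}
These \emph{ground states} are the profiles of standing waves for nonlinear Schr\"odinger equations. One wants to know that there is only one of them and that it is \emph{non-degenerate}, which means that the linearized equation has no zero modes besides those produced by translations and phase changes. The latter property is the starting point of the stability analysis~\cite{Weinstein}.

For $g(u)=u^q-u$, the answer goes back to Coffman~\cite{Coffman} and Kwong~\cite{Kwong}. Lewin and Rota Nodari~\cite[Thm.~1]{LRN20} proved both properties for a class of nonlinearities with three zeros, whose main example is
\begin{equation}\label{eq:double}
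g(u)=-u^p+u^q-\mu u,\qquad p>q>1,\quad\mu>0.
\end{equation}
They use the shooting method in the form given by McLeod~\cite{McLeod}, as do \cite{Tao,Frank,LRN15,KOPV,ASW} and the recent work~\cite[App.~A]{FH}. In that method one sorts all the solutions of the radial Cauchy problem into three classes and shows that two of the classes are open. One then counts the zeros of the derivative of the solution with respect to its initial value, proves that this derivative diverges, and deduces in which class the neighbors of a ground state lie. A second family of proofs compares two ground states directly, by means of energy and Pohozaev-type identities. See~\cite{PS,ST,Jang} for uniqueness with a general $g$, and~\cite{KT,SW} for powers with variable coefficients.

Our proof of the theorem of~\cite{LRN20} rests on one observation about the quantity
\begin{equation}\label{eq:M}
\boxed{M_u(c):=\max_{r>0}\,r^cu(r),\qquad c>0.}
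\end{equation}
If two ground states have the same $M_u(c)$ for some $c$, then their maxima are reached at the same radius, and they coincide. We use this twice.
\begin{itemize}
\item For two different ground states, it says that $M_{u_1}-M_{u_2}$ never vanishes, and so has a fixed sign.
\item For a single ground state, it says that $r^cu(r)$ has only one maximum point. It follows that $-ru'/u$ is increasing.
\end{itemize}
Together, these two facts force ground states to be ordered, and a translation shows that ordered ground states are equal. The second fact is also what Sturm's comparison argument needs to give non-degeneracy.

We state the theorem in Section~\ref{sec:result} and check its assumptions for~\eqref{eq:double} in Section~\ref{sec:double}. Sections~\ref{sec:uniqueness} and~\ref{sec:nondeg} contain the whole proof.

\section{Uniqueness and non-degeneracy: the general result}\label{sec:result}

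We write $u(x)=u(r)$ with $r=|x|$ for radial functions. Solutions of~\eqref{eq:main} are of class $C^2$, and kernels are taken in $L^2(\R^d)$.

\begin{theorem}[Uniqueness and non-degeneracy~\cite{LRN20}]\label{thm:main}
Let $d\geq2$ and $0<\alpha<\beta$. Suppose that $g\in C^1([0,\beta])$ has the following two properties.
\begin{enumerate}[label=\textnormal{(H\arabic*)}]
\item It vanishes at $0$, $\alpha$ and $\beta$, with $g<0$ on $(0,\alpha)$ and $g>0$ on $(\alpha,\beta)$. Moreover $g'(0)<0<g'(\alpha)$ and $g'(\beta)\leq0$.
\item For each $\lambda>1$, the function $I_\lambda(t):=tg'(t)-\lambda g(t)$ has a single zero $t_\lambda$ in $(0,\beta)$, and $t_\lambda>\alpha$.
\end{enumerate}
Then there is at most one radial solution of~\eqref{eq:main} with $0<u<\beta$ and $u(r),u'(r)\to0$ as $r\to\infty$. Such a solution satisfies
\begin{equation}\label{eq:kernels}
\ker\big(\Delta+g'(u)\big)=\operatorname{span}\{\partial_{x_1}u,\dots,\partial_{x_d}u\},\qquad
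\ker\Big(\Delta+\frac{g(u)}u\Big)=\operatorname{span}\{u\}.
\end{equation}
\end{theorem}

From now on, a \emph{ground state} is a solution as in the theorem.

\begin{remark}[Kwong's theorem]
The proof only uses that $g\in C^1([0,\beta))$ with $g(0)=0>g'(0)$, the sign of $g$ on $(0,\alpha)$ and $(\alpha,\beta)$, and the sign condition~\eqref{eq:sign} below, in which $t_\lambda=\beta$ is allowed. It therefore applies without change when $\beta=\infty$. This includes $g(t)=t^q-t$ with $q>1$, for which $I_\lambda(t)=(q-\lambda)t^q+(\lambda-1)t$.
\end{remark}

Several ingredients of the proof are borrowed. The functions $r^cu$ and $I_\lambda$ are classical in this subject~\cite{MS,KL,McLeod}. Moving a family of functions until it touches a solution is Serrin's sweeping principle (see~\cite{Sattinger}), and Lemma~\ref{lem:order} is a routine use of the sliding method~\cite{BN}. The monotonicity of $-ru'/u$, and its use with the test function $ru'+cu$, go back to Kwong~\cite{Kwong}. In recent works this monotonicity is derived from Pohozaev's identity~\cite{Tang,SZ}. Section~\ref{sec:nondeg} is an arrangement of the arguments of~\cite{Kwong} and~\cite{Weinstein}. What we believe to be new is Lemma~\ref{lem:key}, and the way in which it yields both this monotonicity and uniqueness.

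Besides the Cauchy--Lipschitz theorem, local elliptic regularity and spherical harmonics, we use only the strong maximum principle and Hopf's lemma~\cite[Lem.~3.4, Thm.~3.5]{GT}, in the following form. \emph{Let $\Omega$ be $\R^d$ or an annulus, and let $w\in C^2(\overline\Omega)$ satisfy $w\geq0$ and $\Delta w\leq Cw$ in $\Omega$, with $w\not\equiv0$. Then $w>0$ in $\Omega$, and the inner normal derivative of $w$ is positive at every point of $\partial\Omega$ where $w$ vanishes.}

\section{The double-power nonlinearity}\label{sec:double}

We recover the uniqueness and non-degeneracy statements of~\cite[Thm.~2]{LRN20}. By~\cite{GNN}, every positive solution of~\eqref{eq:main}--\eqref{eq:double} which tends to $0$ at infinity is radial about some point, so the restriction to radial solutions is harmless.

\begin{corollary}[Double power]
For $g$ as in~\eqref{eq:double}, equation~\eqref{eq:main} has at most one positive radial solution tending to $0$ at infinity, and this solution satisfies~\eqref{eq:kernels}.
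\end{corollary}

\begin{proof}
Let $u$ be such a solution. Then $u'\to0$ by interior gradient estimates. Since $u$ cannot be subharmonic, $g$ is positive somewhere. Hence $g(t)/t=t^{q-1}-t^{p-1}-\mu$ has exactly two positive zeros $\alpha<\beta$, both simple, and (H1) holds. We have $g(\max u)\geq0$, so $u\leq\beta$, and then $u<\beta$ by the strong maximum principle. Finally,
\[
t^{-1}I_\lambda(t)=(\lambda-1)\mu+(q-\lambda)t^{q-1}-(p-\lambda)t^{p-1}
\]
has at most one positive critical point. It is positive at $0$ and $\alpha$ and negative at $\beta$, which gives (H2).
\end{proof}

\section{Proof of Theorem~\ref{thm:main}: uniqueness}\label{sec:uniqueness}

After two preliminary lemmas, we compare ground states first under dilations and then under translations.

\subsection{Preliminaries}
Assumption (H2) says that $g(t)/t^\lambda$ first increases and then decreases.

\begin{lemma}[Shape of $g(t)/t^\lambda$]\label{lem:K}
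Let $\lambda>1$ and $K(t):=t^{-\lambda}g(t)$. Then
\begin{equation}\label{eq:sign}
I_\lambda>0\ \text{ on }(0,t_\lambda),\qquad I_\lambda<0\ \text{ on }(t_\lambda,\beta).
\end{equation}
If $0<a<b<\beta$ and $K(a)\leq K(b)$, then
\begin{equation}\label{eq:K}
K(a')<K(b')\qquad\text{whenever }\ 0<a'<a\ \text{ and }\ a'<b'\leq b.
\end{equation}
\end{lemma}

\begin{proof}
We have $K'(t)=t^{-\lambda-1}I_\lambda(t)$. The two signs in~\eqref{eq:sign} follow from (H2), because $I_\lambda(\alpha)=\alpha g'(\alpha)>0$ and $K(t_\lambda)>0=K(\beta)$. Thus $K$ is strictly increasing up to $t_\lambda$ and strictly decreasing afterwards. In particular, $K(a)\leq K(b)$ forces $a<t_\lambda$. If $b'\leq t_\lambda$, then~\eqref{eq:K} is clear. Otherwise $K(b')\geq K(b)\geq K(a)>K(a')$.
\end{proof}

\begin{lemma}[Monotonicity and decay]\label{lem:decay}
A ground state satisfies $u'<0$ on $(0,\infty)$, and $-u'/u\to m:=\sqrt{-g'(0)}$ at infinity. In particular, $u(r)=e^{-mr+o(r)}$, and $u'$ and $u''$ decay exponentially.
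\end{lemma}

\begin{proof}
The equation reads $u''+\frac{d-1}ru'+g(u)=0$, with $u'(0)=0$. The energy $\frac12(u')^2+\int_0^ug$ is non-increasing and tends to $0$, so it is non-negative. At any zero of $u'$, including $r=0$, we therefore have $u>\alpha$, hence $g(u)>0$ and $u''<0$. So $u'$ is negative for small $r>0$ and cannot return to $0$.

The positive function $y:=-u'/u$ solves
\[
y'=y^2-\frac{d-1}r\,y+\frac{g(u)}u,\qquad\text{where }\ \frac{g(u)}u\to-m^2.
\]
Let $0<\eps<m$. There is a $\delta>0$ such that, for large $r$, we have $y'\geq\delta y^2$ wherever $y\geq m+\eps$, and $y'\leq-\delta$ wherever $y\leq m-\eps$. In the first case $y$ would blow up at a finite radius, and in the second it would reach $0$. Hence $|y-m|<\eps$ for large $r$.
\end{proof}

\subsection{Dilations}
By Lemma~\ref{lem:decay}, the maximum in~\eqref{eq:M} is attained. The next lemma is the heart of the proof.

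\begin{lemma}[The weighted maximum determines the solution]\label{lem:key}
Let $u_1,u_2$ be ground states, possibly equal, and let $c>0$. Suppose that $r^cu_1(r)$ and $r^cu_2(r)$ have the same maximum $M$, attained at $r_1$ and $r_2$ respectively. Then $r_1=r_2$ and $u_1=u_2$.
\end{lemma}

\begin{proof}
If $r_1=r_2$, then $u_1$ and $u_2$ have the same value and derivative there, so they coincide. Suppose then that $\kappa:=r_2/r_1>1$, exchanging the indices if necessary.

Let $K$ be as in Lemma~\ref{lem:K}, with $\lambda:=1+2/c$. For $s>0$, set $u_i^{[s]}(r):=s^cu_i(sr)$. These dilations preserve the weighted maximum, so that $r^cu_i^{[s]}(r)\leq M$. Since $c\lambda=c+2$, they solve
\begin{equation}\label{eq:dilated}
-\Delta u_i^{[s]}(r)=K\big(u_i(sr)\big)\,u_i^{[s]}(r)^\lambda.
\end{equation}
We let a dilation of $u_1$ touch $u_2$ from below on $[0,r_2]$, and then a dilation of $u_2$ touch $u_1$ from below on $[r_1,\infty)$. The two contacts turn out to be incompatible.

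\medskip
\noindent\textbf{Step 1. Inner contact.}
The maximum of $u_1^{[\sigma]}/u_2$ over $[0,r_2]$ is continuous in $\sigma$ and tends to $0$ as $\sigma\to0$. It is at least $1$ for $\sigma=1/\kappa$, as one sees at $r=r_2$. It therefore equals $1$ for some $\sigma\leq1/\kappa$. Then $w:=u_2-u_1^{[\sigma]}$ is non-negative on $[0,r_2]$ and vanishes at some $\rho\in[0,r_2]$.

We have $w'(\rho)=0$. This is clear if $\rho<r_2$. If $\rho=r_2$, it holds because $r^cu_2$ and $r^cu_1^{[\sigma]}$ both reach their global maximum $M$ there. Consequently $w''(\rho)\geq0$ and $\Delta w(\rho)\geq0$. By~\eqref{eq:dilated}, this means that
\begin{equation}\label{eq:ab}
K(a)\leq K(b),\qquad\text{where }\ a:=u_2(\rho),\quad b:=u_1(\sigma\rho).
\end{equation}
Here $a=\sigma^cb<b$. Since $\rho\leq r_2$ and $\sigma\rho\leq r_1$, we also have $a\geq u_2(r_2)$ and $b\geq u_1(r_1)$.

\medskip
\noindent\textbf{Step 2. Outer contact.}
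Since $\kappa>1$ and $u_1,u_2$ have the same exponential rate of decay, there are $C,\eta>0$ such that
\[
u_2^{[s]}(r)/u_1(r)\leq Cs^ce^{-\eta sr}\qquad\text{for all $s\geq\kappa$ and $r\geq r_1$.}
\]
So the maximum of this ratio over $[r_1,\infty)$ is attained, is continuous in $s\geq\kappa$, and tends to $0$ as $s\to\infty$. It is at least $1$ for $s=\kappa$, as one sees at $r=r_1$. It therefore equals $1$ for some $s\geq\kappa$. Then $\tilde w:=u_1-u_2^{[s]}$ is non-negative on $[r_1,\infty)$ and vanishes at some $\tilde\rho\geq r_1$. As in Step 1, $\tilde w'(\tilde\rho)=0$, even if $\tilde\rho=r_1$.

For $r>r_1$, put $a':=u_2(sr)$ and $b':=u_1(r)$. Then
\[
a'<u_2(r_2)\leq a\qquad\text{and}\qquad a'<s^ca'\leq b'\leq u_1(r_1)\leq b.
\]
By~\eqref{eq:ab} and~\eqref{eq:K}, we get $K(u_2(sr))<K(u_1(r))$. On the annulus $\tilde\rho<|x|<\tilde\rho+1$, equation~\eqref{eq:dilated} now gives
\[
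-\Delta\tilde w>K(u_1)\Big(u_1^\lambda-\big(u_2^{[s]}\big)^\lambda\Big)\geq-C'\tilde w
\]
for some constant $C'$. The inequality is strict, so $\tilde w\not\equiv0$ there. Hopf's lemma yields $\tilde w'(\tilde\rho)>0$, a contradiction.
\end{proof}

We first apply this with $u_1=u_2$.

\begin{lemma}[Every radius is a maximum point]\label{lem:theta}
Let $u$ be a ground state and $\theta(r):=-ru'(r)/u(r)$. The function $M_u$ is continuous, $\theta$ is strictly increasing, and for every $r>0$ we have
\begin{equation}\label{eq:attained}
r^cu(r)=M_u(c)\qquad\text{with }\ c=\theta(r)>0.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:key}, $r^cu(r)$ has a unique maximum point $R(c)$. This point stays in a compact subset of $(0,\infty)$ when $c$ does. Being unique, it depends continuously on $c$, and so does $M_u(c)$. Differentiating at the maximum gives $\theta(R(c))=c$, so $R$ is injective. By Lemma~\ref{lem:decay}, $\theta$ is continuous on $[0,\infty)$, positive on $(0,\infty)$ and tends to infinity. Hence $R(c)\to0$ as $c\to0$, and $R(c)\to\infty$ as $c\to\infty$. Thus $R$ is an increasing bijection of $(0,\infty)$, with inverse $\theta$.
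\end{proof}

\subsection{Translations}

\begin{lemma}[Ordered ground states coincide]\label{lem:order}
If two ground states satisfy $u_2\leq u_1$, then $u_2=u_1$.
\end{lemma}

\begin{proof}
Fix a unit vector $e$ and let $w_\tau(x):=u_2(x-\tau e)-u_1(x)$. We have $w_0\leq0$, whereas $w_\tau(\tau e)>0$ for large $\tau$. Let $\tau_*$ be the infimum of the $\tau\geq0$ for which $w_\tau$ is positive somewhere. Then $w_{\tau_*}\leq0$, and there are $\tau_n\to\tau_*$ such that $w_{\tau_n}$ has a positive maximum, at a point $x_n$. Since $\Delta w_{\tau_n}(x_n)\leq0$, we have
\[
u_2(x_n-\tau_ne)>u_1(x_n)\qquad\text{and}\qquad g\big(u_2(x_n-\tau_ne)\big)\geq g\big(u_1(x_n)\big).
\]
But $g$ is strictly decreasing near $0$. So $u_2(x_n-\tau_ne)$ stays away from $0$, and $(x_n)$ is bounded. Hence $w_{\tau_*}$ vanishes at some point. Since $|\Delta w_{\tau_*}|\leq C|w_{\tau_*}|$, the strong maximum principle gives $w_{\tau_*}\equiv0$. Both ground states are maximal only at the origin, so $\tau_*=0$.
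\end{proof}

\subsection{Conclusion}
Suppose that $u_1\neq u_2$ are two ground states. By Lemma~\ref{lem:key}, the continuous function $M_{u_1}-M_{u_2}$ has no zero on $(0,\infty)$. Say it is positive. Given $r>0$, take $c=-ru_1'(r)/u_1(r)$. Then, by~\eqref{eq:attained},
\[
r^cu_2(r)\leq M_{u_2}(c)<M_{u_1}(c)=r^cu_1(r).
\]
Thus $u_2\leq u_1$ everywhere, which contradicts Lemma~\ref{lem:order}.\qed

\section{Proof of Theorem~\ref{thm:main}: non-degeneracy}\label{sec:nondeg}

Let $u$ be a ground state. Denote by $X$ the space of functions $f\in C^1([0,\infty))\cap C^2((0,\infty))$ with $f,f'\in L^2(r^{d-1}dr)$. Since $g$ is $C^1$, the function $u$ is $C^3$ on $(0,\infty)$. By Lemma~\ref{lem:decay}, $u$, $u'$ and $ru'$ belong to $X$. A \emph{nodal interval} of a function $v$ is a connected component of $\{r>0:v(r)\neq0\}$. All angular momenta are handled by the following form of Sturm's theorem.

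\begin{lemma}[Sturm comparison]\label{lem:sturm}
Let $A=\partial_r^2+\frac{d-1}r\partial_r+P(r)$, with $P$ continuous on $(0,\infty)$. Let $v\in X$ solve $Av=0$, and let $J$ be a nodal interval of $v$. If $f\in X$ satisfies $f>0$ and $Af\leq0$ on $J$, then $f/v$ is constant on $J$. In particular, $Af=0$ on $J$.
\end{lemma}

\begin{proof}
We may assume that $v>0$ on $J=(a,b)$. The Wronskian $W:=r^{d-1}(vf'-fv')$ satisfies $W'=r^{d-1}vAf\leq0$ on $J$. At an endpoint lying in $(0,\infty)$, it equals $-r^{d-1}fv'$, which is non-positive at $a$ and non-negative at $b$. If $a=0$, then $W(a)=0$. If $b=\infty$, then $W$ tends to $0$ there, being monotone and integrable. In all cases $W(a)\leq0\leq W(b)$, so $W\equiv0$ on $J$.
\end{proof}

The inclusions $\supset$ in~\eqref{eq:kernels} follow from~\eqref{eq:main} and its derivatives. Conversely, let $V$ be one of the bounded functions $g(u)/u$ and $g'(u)$, and let $\varphi\in L^2(\R^d)$ be a real solution of $\Delta\varphi+V\varphi=0$. By elliptic regularity, $\varphi\in H^2(\R^d)\cap C^1(\R^d)$. For a real spherical harmonic $Y$ of degree $\ell$, the component $v(r):=\int_{\mathbb S^{d-1}}\varphi(r\omega)Y(\omega)\,d\omega$ therefore belongs to $X$ and solves
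\[
L_\ell v:=v''+\frac{d-1}rv'+Vv-\frac{\ell(\ell+d-2)}{r^2}v=0.
\]
We assume that $v\not\equiv0$ and determine $\ell$ and $v$. Note that two solutions of this equation which agree on an interval agree on $(0,\infty)$.

\medskip
\noindent\textbf{Case 1. $V=g(u)/u$.}
We have $L_\ell u=-\ell(\ell+d-2)r^{-2}u\leq0$. Lemma~\ref{lem:sturm} with $f=u$ shows that $\ell=0$ and that $v$ is a multiple of $u$. This proves the second identity in~\eqref{eq:kernels}.

\medskip
\noindent\textbf{Case 2. $V=g'(u)$ and $\ell\geq1$.}
Differentiating the radial equation gives $L_1u'=0$. The positive function $f=-u'$ thus satisfies
\[
L_\ell f=\big(d-1-\ell(\ell+d-2)\big)r^{-2}f\leq0.
\]
By Lemma~\ref{lem:sturm}, $\ell=1$ and $v$ is a multiple of $u'$. These components are the linear combinations of the functions $\partial_{x_j}u=u'(r)x_j/r$.

\medskip
\noindent\textbf{Case 3. $V=g'(u)$ and $\ell=0$.}
We show that this case does not occur. If $v$ had no zero in $(0,\infty)$, then $L_1|v|=-(d-1)r^{-2}|v|<0$. This would contradict Lemma~\ref{lem:sturm}, applied to the solution $u'$ of $L_1u'=0$ with $f=|v|$. So $v(r_0)=0$ for some $r_0>0$, and each of $(0,r_0)$ and $(r_0,\infty)$ contains a nodal interval of $v$. Set
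\[
c:=\theta(r_0),\qquad\lambda:=1+\frac2c,\qquad f:=ru'+cu=(c-\theta)u.
\]
By Lemma~\ref{lem:theta}, $f$ is positive on $(0,r_0)$ and negative on $(r_0,\infty)$. From $L_0(ru')=-2g(u)$ and $L_0u=ug'(u)-g(u)$ we obtain
\[
L_0f=c\,I_\lambda(u).
\]
We now use~\eqref{eq:sign} and the fact that $u$ is strictly decreasing. If $u(r_0)\geq t_\lambda$, then $f>0$ and $L_0f<0$ on $(0,r_0)$. If $u(r_0)<t_\lambda$, then $-f>0$ and $L_0(-f)<0$ on $(r_0,\infty)$. Either possibility contradicts Lemma~\ref{lem:sturm}.

Cases 2 and 3 give the first identity in~\eqref{eq:kernels}, and Theorem~\ref{thm:main} is proved.\qed

\end{document}
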